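\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bad}{\mathbf{Bad}}
\newcommand{\dir}{\mathbf{Dir}}
\newcommand{\den}{\mathbf{Den}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cp}{\mathrm{cap}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{theoremBH}{Theorem BH}
\newtheorem*{theoremBW}{Theorem BW}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Cantor-winning sets at the critical rate\\ in the $\times a$, $\times b$ problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

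\begin{abstract}
Let $\Sigma$ be the semigroup generated by two multiplicatively independent integers. We show that the real numbers $x$ with $\|qx\|\gg1/\log q$ for $q\in\Sigma\setminus\{1\}$ form a Cantor-winning set. This is the endpoint case of a theorem of Badziahin and Harrap, and it answers a question of Gayfulin and Moshchevitin. We also show that the numbers $x$ for which $\{qx:q\in\Sigma,\ q\le Q\}$ is $O(1/\log Q)$-dense modulo one form an absolute winning set. A dichotomy follows for every monotonic rate of approximation: the associated badly approximable set is either Cantor-winning or contains no uniformly perfect set. The results allow arbitrary moving targets.
\end{abstract}

\section{Introduction}

\subsection{The $\times a$, $\times b$ problem}

Fix multiplicatively independent integers $a,b\ge2$ and let $\Sigma:=\{a^ib^j:i,j\in\ZZ_{\ge0}\}$. We write $\|\cdot\|$ for the distance to the nearest integer, $\TT:=\RR/\ZZ$ and $\log^*q:=\max\{1,\log q\}$.

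Furstenberg \cite{F} proved that $\Sigma x$ is dense in $\TT$ whenever $x$ is irrational. Effective versions are due to Bourgain, Lindenstrauss, Michel \& Venkatesh \cite{BLMV} and to Gayfulin \& Moshchevitin \cite{GM}. They provide infinitely many $q\in\Sigma$ for which $\|qx\|$ is below a negative power of $\log\log\log q$. To measure how slow the approximation can really be, take a function $g:\NN\to\RR_{>0}$ and a sequence of real \emph{targets} $\vy=(y_q)_{q\in\Sigma}$, and put
$$
\bad(g,\vy):=\Big\{x\in\RR:\ \inf_{q\in\Sigma}g(q)\,\|qx-y_q\|>0\Big\}.
$$

The interval $[Q,aQ)$ contains about $\log Q$ elements of $\Sigma$, which suggests that the critical rate is $g(q)=\log^*q$. Using the method of Peres \& Schlag \cite{PS}, Moshchevitin showed that $\bad(g,\vy)$ has full Hausdorff dimension for $g(q)=\log^*q\cdot\log^*\log^*q$; see \cite{M1} and \cite[\S2]{GM}. In \cite{M2} he predicted that this rate is not optimal for $\vy=\mathbf0$.

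\subsection{Winning sets and the main results}

Badziahin \& Harrap \cite{BH} introduced the class of \emph{$\epsilon$-Cantor-winning} sets, whose definition is recalled in Section~\ref{sec_cantor}. The property becomes stronger as $\epsilon\in(0,1]$ grows. They proved the following for subsets of $\RR$.
\begin{itemize}
\item[(W1)] An $\epsilon$-Cantor-winning set has Hausdorff dimension one in every interval.
\item[(W2)] For fixed $\epsilon$, the class is closed under countable intersections.
\item[(W3)] For fixed $\epsilon$, the class is preserved by bi-Lipschitz homeomorphisms.
\end{itemize}
By \cite{BHNS}, the $1$-Cantor-winning subsets of $\RR$ are exactly the absolute winning sets of McMullen \cite{McM}. One of the principal applications in \cite{BH} is the following.

\begin{theoremBH}
For $\epsilon>0$ and $g(q)=(\log^*q)^{1+\epsilon}$, the set $\bad(g,\mathbf0)$ is $\frac{\epsilon}{1+\epsilon}$-Cantor-winning on $[0,1]$.
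\end{theoremBH}

The winning exponent here tends to zero with $\epsilon$. Gayfulin \& Moshchevitin \cite[\S2]{GM} record it as an open question whether any winning property holds even at the rate $\log q\cdot\log\log q$. We prove that one holds at the critical rate itself.

\begin{theorem}\label{th1}
There is an effective constant $\epsilon_0=\epsilon_0(a,b)>0$ such that $\bad(\log^*,\vy)$ is $\epsilon_0$-Cantor-winning for every $\vy$.
\end{theorem}

Our second theorem is a converse. Let $m_Q(x):=\min\{\|qx-y_q\|:q\in\Sigma,\ q\le Q\}$, and let $\Gamma_Q(x)$ be the length of the largest gap in $\{qx:q\in\Sigma,\ q\le Q\}\subset\TT$. Define
$$
\dir(\vy):=\Big\{x:\sup_{Q\ge2}\,m_Q(x)\log Q<\infty\Big\},\qquad
\den:=\Big\{x:\sup_{Q\ge2}\,\Gamma_Q(x)\log Q<\infty\Big\}.
$$

\begin{theorem}\label{th2}
The set $\den$ is $1$-Cantor-winning, and so is $\dir(\vy)$ for every $\vy$.
\end{theorem}

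Recall that a non-empty closed set $\mathcal K\subset\RR$ is \emph{uniformly perfect} if, for some $\eta>0$, it meets $\{z:\eta r\le|z-x|\le r\}$ for all $x\in\mathcal K$ and $0<r<\eta$. Theorem~\ref{th2} implies that every such set, however small its dimension, contains points which obey Furstenberg's theorem at the rate $1/\log Q$. For comparison, the effective Rudolph--Johnson theorem of \cite{BLMV} applies to all sets of positive dimension, but gives only a small power of $1/\log Q$, and the power decays with the dimension. Theorems~\ref{th1} and~\ref{th2} together cover all monotonic rates.

\begin{corollary}\label{cor1}
Let $g:\NN\to\RR_{>0}$ be non-decreasing and let $\vy$ be arbitrary.
\begin{itemize}
\item[\rm(i)] If $\liminf g(q)/\log q>0$, then $\bad(g,\vy)$ is $\epsilon_0$-Cantor-winning.
\item[\rm(ii)] If $\liminf g(q)/\log q=0$, then the complement of $\bad(g,\vy)$ is $1$-Cantor-winning, and $\bad(g,\vy)$ contains no uniformly perfect set.
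\end{itemize}
\end{corollary}

The proof of Theorem~\ref{th2} passes through a covering estimate.

\begin{theorem}\label{th3}
There are $c_1,\epsilon_1,Q_0>0$, depending only on $a$ and $b$, such that for all $\vy$ and $Q\ge Q_0$ the set $\{x\in[0,1):m_Q(x)>c_1/\log Q\}$ can be covered by $Q^{1-\epsilon_1}$ intervals of length $1/Q$.
\end{theorem}

\noindent{\bf Remark.} The rates in Theorems~\ref{th1} and~\ref{th2} are optimal, and so is the exponent $1$ in Theorem~\ref{th2}. We do not prove that one may take $\epsilon_0=1$ in Theorem~\ref{th1}. Nor do we prove that $\bad(g,\vy)$ has Hausdorff dimension zero in case (ii), where we obtain only the bound $1-\epsilon_1$.

\subsection{The idea of the proofs}

At each scale we must avoid a set of intervals of small constant density. This would be easy if the intervals were placed independently at random. We therefore compare them with a random set, inserting the arithmetic progressions $\{x:qx\equiv y_q\}$ a few at a time, as in Lindeberg's replacement method. If the process gets stuck, then by the large sieve the phases of the unused progressions are almost determined by those already used. This counting device comes from the container method \cite{BMS,ST}. It confines the failures to a small number of translated Bohr sets of very high rank. A volume estimate shows that a Cantor construction can avoid all of them. The same comparison, applied to the uncovered intervals, gives Theorem~\ref{th3}.

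For Theorem~\ref{th2} we show that a Cantor set has a dilate by an element of $\Sigma$ whose dimension is close to one at a scale polynomial in $Q$. Theorem~\ref{th3} is then applied to that dilate. The entropy lemma used here is close in spirit to Hochman's inverse theorem \cite{Ho}, but we prove it directly.

\section{Generalised Cantor sets}\label{sec_cantor}

\subsection{Cantor-winning sets and capacity}

Fix a compact interval $B$ and an integer $R\ge10$. The \emph{cells of level $n$} are the $R^n$ half-open intervals of length $r_n:=|B|R^{-n}$ into which $B$ is divided. Each cell has $R$ \emph{children} at the next level. A Cantor construction removes cells level by level, and a cell \emph{survives} if neither it nor any ancestor is removed. The limit set consists of the points which lie in the closure of a survivor of every level. The definition from \cite{BH} reads as follows on the real line.

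\begin{definition}
A set is $\epsilon_0$-Cantor-winning if, for every $B$, every $0<\epsilon<\epsilon_0$ and all large $R$, it contains the limit set of a construction of this form: for each level $n$ and each \textbf{depth} $\ell\in\{1,\dots,n\}$, at most $R^{\ell(1-\epsilon)}$ cells of level $n$ are removed from each cell of level $n-\ell$.
\end{definition}

Let $2\le S\le R$ be an integer. A probability measure $\mu$ on $B$ is \emph{$S$-spread} if it is carried by the cell of level $0$ and $\mu(I')\le\mu(I)/S$ whenever $I'$ is a child of $I$. Normalised Lebesgue measure is an example. For a finite union $E$ of cells, let $\cp_S(E)$ be the supremum of $\mu(E)$ over all $S$-spread measures. This quantity is subadditive in $E$.

\begin{lemma}\label{lem_cap}
Suppose that $\sum_j\cp_S(E_j)<1$. Then one can remove fewer than $S$ children from each survivor in such a way that no survivor is contained in any $E_j$.
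\end{lemma}

\proof For a cell $I$, let $c_j(I)$ be the supremum of $\mu(E_j)$ over the $S$-spread probability measures on $I$, and let $\Phi(I):=\sum_jc_j(I)$. An equal mixture of $S$-spread measures on $S$ different children of $I$ is $S$-spread on $I$. Hence $\Phi(I)$ is at least the mean of $\Phi$ over any $S$ children. If $\Phi(I)<1$, then fewer than $S$ children have $\Phi\ge1$, and we remove these. A cell contained in some $E_j$ has $\Phi\ge1$, so it does not survive.
\endproof

\subsection{Heavy cells}

Fix integers $n$ and $L\ge0$ with $2^L\le n$. For $0\le i\le L$, a \emph{cell of order $i$} means a cell of level $n-2^i$. Cells of order $L$ are called \emph{panes}. Each pane contains $W:=R^{2^L}$ cells of level $n$.

Let $Z$ be a set of cells of level $n$, and choose a \emph{starting order} $i_0\le L$. A cell of order $i_0$ is \emph{heavy} if it contains a member of $Z$. For $i>i_0$, a cell of order $i$ is heavy if it contains at least four heavy cells of order $i-1$. A heavy cell of order $i<L$ is \emph{terminal} if its ancestor of order $i+1$ is not heavy.

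\begin{lemma}\label{lem_heavy}
{\rm(i)} Every member of $Z$ lies in a heavy pane or in a terminal cell. A cell of order $i+1$ contains at most three terminal cells of order $i$.

{\rm(ii)} Suppose that the cells of level $n$ belong to $Z$ independently, each with probability at most $R^{-3\cdot2^{i_0}}$. Then a given pane is heavy with probability at most $W^{-2}$.
\end{lemma}

\proof Part (i) follows from the definitions. For (ii) we check that a cell of order $i$ is heavy with probability at most $R^{-2\cdot2^i}$. For $i=i_0$ this is the union bound. A cell of order $i+1$ contains $R^{2^i}$ cells of order $i$, so by induction it is heavy with probability at most $(R^{2^i}R^{-2\cdot2^i})^4=R^{-2\cdot2^{i+1}}$.
\endproof

\section{The structure of $\Sigma$}\label{sec_arith}

In Sections~\ref{sec_arith}--\ref{sec_crit} we put $\gamma:=10^{-3}$ and $S:=\lfloor R^{3/4}\rfloor$. We take $R\ge\max\{a,100\}$ so large that $S\ge2(R^2+1)^{1/3}$, and we fix a parameter $c>0$. The constants $C_1,C_2,\dots$ and all implied constants depend only on $a,b,R$. The integer $n$ is always assumed large in terms of $a,b,B,R,c$. No constant or threshold depends on $\vy$.

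\subsection{Blocks}

For a prime $p$ let $\sigma_p:=v_p(b)-v_p(a)\log_ab$, where $v_p$ is the $p$-adic valuation. These numbers are not all zero, since $\log_ab$ is irrational, and $\sum_p\sigma_p\log p=0$. So we may fix $p$ with $\sigma:=\sigma_p>0$. Then
\begin{equation}\label{eq_val}
v_p(q)=\sigma j+v_p(a)\log_aq\qquad\mbox{for }q=a^ib^j.
\end{equation}

Let
$$
Q_n:=\frac{c}{nr_n},\qquad\Sigma_n:=\Sigma\cap(Q_n/R,Q_n],\qquad w:=\lfloor\gamma\log_bn\rfloor,\qquad G:=\lceil n^{1+3\gamma}\rceil.
$$
For each $j$ with $b^j\le Q_n$, the set $\Sigma_n$ has at least one and at most $O(1)$ elements $a^ib^j$. The \emph{block with number $t$} consists of those with $tw\le j<(t+1)w$, and empty blocks are discarded. There are $\asymp n/\log n$ blocks, so in particular fewer than $n$. All but the last are \emph{full}, meaning that all $w$ values of $j$ occur.

For a block $\beta$ let $d_\beta:=a^{\min i}b^{\min j}$ and $D_\beta:=a^{\max i}b^{\max j}$, the extrema being taken over $a^ib^j\in\beta$. Then $d_\beta\mid q\mid D_\beta$ for $q\in\beta$, and $D_\beta/d_\beta\le Rb^{2w}\le Rn^{2\gamma}$. With $\alpha_\beta:=d_\beta r_n$ it follows that
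\begin{equation}\label{eq_alpha}
Q_n/n\le d_\beta\le Q_n,\qquad 4/G<\alpha_\beta\le1,\qquad D_\beta r_n\le n^{-1/2}.
\end{equation}
By \eqref{eq_val} there is an integer $T=T(a,b)$ such that $v_p(d_{\beta'})-v_p(d_\beta)\ge\log_pG$ whenever the number of $\beta'$ exceeds that of $\beta$ by at least $T$. A set of blocks is \emph{spaced} if any two of their numbers differ by at least $T$.

\begin{lemma}\label{lem_dense}
If $J$ is spaced, then the points $\phi(x):=(d_\beta x)_{\beta\in J}$ with $x\in[0,1]$ are $1/G$-dense in $\TT^J$ for the supremum norm.
\end{lemma}

\proof List the $d_\beta$ as $d_1,\dots,d_k$ in order of block number, and let $v_i:=v_p(d_i)$. Adding multiples of $p^{-v_{i+1}}$ to $x$ leaves $d_{i+1}x,\dots,d_kx$ fixed modulo one. It moves $d_ix$ by any prescribed multiple of $p^{v_i-v_{i+1}}\le1/G$. We may therefore adjust the coordinates one at a time, beginning with the last.
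\endproof

\subsection{A large sieve inequality}

We need one consequence of the theory of linear forms in logarithms; see \cite{BW}.

\begin{theoremBW}
There is an effective $\kappa=\kappa(a,b)>0$ such that $|a^ib^j-1|\ge(2+|i|+|j|)^{-\kappa}$ for all $(i,j)\in\ZZ^2\setminus\{(0,0)\}$.
\end{theoremBW}

Put $A_1:=15/\gamma+2\kappa+3$ and $A:=\lceil2A_1/\gamma\rceil$. These depend only on $a$ and $b$. From now on, $L$ is the largest integer for which $W=R^{2^L}\le n^\gamma$, and
$$
m:=A2^L,\qquad\Lambda:=R^m=W^A.
$$
Thus $W>n^{\gamma/2}$ and $n^{A_1}\le\Lambda\le n^{A\gamma}$. A \emph{window} is a cell of level $n-m$. It contains $\Lambda$ cells of level $n$.

\begin{lemma}\label{lem_sieve}
Let $\psi:\RR\to[-1,1]$ vanish outside $[0,\Lambda)$ and be constant on $[v,v+1)$ for each $v\in\ZZ$. Write $\widehat\psi(\xi):=\int\psi(u)e^{-2\pi i\xi u}du$. Then
$$
\sum_\beta\ \sum_{h\in\ZZ\setminus\{0\}}|\widehat\psi(h\alpha_\beta)|^2\ll n^\gamma\Lambda^2.
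$$
\end{lemma}

\proof Fix an interval of length $1/\Lambda$. Let $N$ be the number of pairs $(h,\beta)$ with $1\le h\le n^5$ for which $h\alpha_\beta$ lies in it. We claim that $N\le n^\gamma$.

The ratio of any two of these numbers $h\alpha_\beta$ is $1+O(n^{2-A_1})$. By Theorem~BW we have $|d_\beta/d_{\beta'}-1|\ge n^{-2\kappa}$ for $\beta\ne\beta'$, so $h$ determines $\beta$. Now let $s:=3/\gamma$ and consider the $N^s$ sequences of $s$ pairs. The product of the $d_\beta$ along a sequence takes $O(n^2)$ values, because it is an element of $\Sigma$ with exponents $O(n)$. If two sequences share this product, then their products of the $h$ are integers not exceeding $n^{5s}$ with ratio $1+O(n^{2-A_1})$, and so are equal. By the divisor bound, a given product of the $h$ arises from $n^{o(1)}$ sequences. Hence $N^s\le n^3$, which is the claim.

We now use Gallagher's argument \cite{Ga}. For $F=\widehat\psi$,
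$$
|F(\xi)|^2\le\int_\xi^{\xi+1/\Lambda}\big(\Lambda|F|^2+2|FF'|\big).
$$
Plancherel's theorem gives $\int|F|^2\le\Lambda$ and $\int|F'|^2\ll\Lambda^3$. By the claim, the terms with $|h|\le n^5$ therefore contribute $O(n^\gamma\Lambda^2)$. For the remaining terms we use $|F(\xi)|\le\Lambda/|\xi|$. They contribute $O(n\Lambda^2G^2n^{-5})=O(\Lambda^2)$.
\endproof

\subsection{Resonant sets}

The \emph{resonant set} of $q\in\Sigma$ is $\cR_q:=\{x\in\RR:qx-y_q\in\ZZ\}$, so that $\|qx-y_q\|=q\cdot\mathrm{dist}(x,\cR_q)$. A \emph{pattern} for the block $\beta$ is a set $P\subset\RR$ of period $1/d_\beta$ whose points are more than $n^\gamma r_n$ apart. It may be empty. Its \emph{weight} is $r_n$ times its density, where the density is the average number of points per unit length.

\begin{lemma}\label{lem_layers}
For each block $\beta$, the set $\bigcup_{q\in\beta}\cR_q$ is a union of patterns $P_{\beta,l}$, where $1\le l\le C_1\log n$ and the weight of $P_{\beta,l}$ is at most
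$$
\tau_l:=C_1e^{-l/C_1}\,\frac{c\log n}{n}.
$$
If $\beta$ is full, then one of these patterns has weight at least $c\log n/(C_2n)$.
\end{lemma}

\proof Consider the graph whose vertices are the pairs $(q,x)$, with $q\in\beta$ and $x\in\cR_q$ taken modulo $1/d_\beta$. Join two vertices if their points are within $n^\gamma r_n$ of each other. Vertices with the same $q$ are never joined.

Let $q=a^ib^j$ and $q'=a^{i'}b^{j'}$ be distinct. The set $\cR_q-\cR_{q'}$ lies in a coset of $D_\beta^{-1}\ZZ$. By \eqref{eq_alpha} it has at most one element of modulus at most $n^\gamma r_n$. So a vertex $(q,x)$ has at most one neighbour of the form $(q',x')$. The points $x$ for which it has one lie in a coset of $\gcd(q,q')^{-1}\ZZ$. By \eqref{eq_val}, their density is at most
$$
\gcd(q,q')\ll Q_np^{-\sigma|j-j'|}.
$$
Each $j'$ occurs for $O(1)$ elements of $\beta$. Hence, once $l$ exceeds a constant, a vertex of degree at least $l-1$ has a neighbour with $|j-j'|\gg l$. Colour the graph greedily with colours $1,2,\dots$, so that a vertex of colour $l$ has degree at least $l-1$. The colour classes are patterns, there are at most $\#\beta\ll\log n$ of them, and summing over $q$ and $q'$ gives the bound $\tau_l$.

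For a full block the weights add up to $r_n\sum_{q\in\beta}q\gg c\log n/n$. Since $\tau_l$ decays geometrically, a bounded number of colours carries half of this sum.
\endproof

\subsection{Bohr sets have small capacity}

Divide $\TT$ into $G$ equal half-open \emph{arcs}. For a set $J$ of blocks, a \emph{$J$-box} is a set of the form $\{x\in\RR:d_\beta x\in\omega_\beta\mbox{ for all }\beta\in J\}$, where each $\omega_\beta$ is one of the arcs.

\begin{lemma}\label{lem_box}
Let $J$ be spaced, with $k:=\#J\ge n^{1-4\gamma}$. If $E$ is the union of the windows which meet a given $J$-box, then $\cp_S(E)\le n^{-k/6}$.
\end{lemma}

\proof Let $U:=\{u:\|d_\beta u\|\le1/G\mbox{ for all }\beta\in J\}$. Call a level $i$ with $1\le i<n-m$ \emph{rigid} if $U\cap[r_{i+1},r_i]=\emptyset$, and let $P$ be the number of rigid levels. Differences of points of the box lie in $U$. So within a cell of rigid level, the box meets at most two children. Consequently
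$$
\cp_S(E)\le(2/S)^P\le(R^2+1)^{-P/3},
$$
and it is enough to prove that $(R^2+1)^P\ge n^{k/2}$.

For each non-rigid level choose $u_i\in U\cap[r_{i+1},r_i]$, and lift $\phi(u_i)$ to a vector $\mathbf v_i\in[-1/G,1/G]^k$. For the rigid levels and for $i=0$, put $u_i:=r_{i+1}$. The greedy algorithm writes any $x\in[0,1]$ as
$$
x=\sum_{0\le i<n-m}t_iu_i+x',\qquad0\le x'<R\Lambda r_n,
$$
with integers $0\le t_0\le1/r_1$ and $0\le t_i\le R^2$ for $i\ge1$. Rounding $x'$ down to a multiple of $r_n/G$ moves $\phi(x)$ by at most $1/G$. There are at most $n^{O(1)}(R^2+1)^P$ choices for $t_0$, the rounded $x'$ and the $t_i$ at rigid levels. By Lemma~\ref{lem_dense}, this many translates of the zonotope
$$
\sum_{i\ \mathrm{non\mbox{-}rigid}}[0,R^2]\,\mathbf v_i\ +\ [-2/G,2/G]^k
$$
cover $\TT^k$.

The zonotope is a sum of at most $2n$ segments, each of Euclidean length at most $R^2\sqrt k/G$. Its volume is the sum of the volumes of the parallelepipeds spanned by $k$ of the segments \cite{Sh}. By Hadamard's inequality this is at most
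$$
\binom{2n}{k}\Big(\frac{R^2\sqrt k}{G}\Big)^k\le\Big(\frac{2eR^2n}{G\sqrt k}\Big)^k\le\big(2eR^2n^{-1/2-\gamma}\big)^k.
$$
Since $\TT^k$ has volume one and $n$ is large, $(R^2+1)^P\ge n^{k/2}$.
\endproof

\section{Comparison with random sets}\label{sec_comp}

Let $f$ be a function from the subsets of $\{1,\dots,W\}$ to $[0,1]$. A set $Z$ of cells of level $n$ in a window determines such a subset in each pane. Let $\bar f(Z)$ be the average of $f$ over the $\Lambda/W$ panes of the window. Let $\Pi_\lambda$ be the random set which contains each cell of level $n$ independently with probability $1-e^{-\lambda}$, and define
$$
V(Z,\lambda):=\EE\,\bar f(Z\cup\Pi_\lambda).
$$

\begin{proposition}\label{prop_comp}
Let $J$ be spaced, with $k:=\#J\ge n^{1-4\gamma}$. For each $\beta\in J$ let $P_\beta$ be a pattern of weight $\tau_\beta\le\tau\le n^{-1/2}$. Let $0\le\lambda\le\log n$ and let $f$ be as above. Then there is a union $E$ of windows with $\cp_S(E)\le n^{-k/10}$ and the following property. For every window $I\not\subset E$ there are a set $J'\subset J$ and shifts $|z_\beta|<r_n/4$ such that
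\begin{itemize}
\item[\rm(i)] $\lambda':=\lambda-\sum_{\beta\in J'}\tau_\beta\ge0$, and either $\#J'\ge k/100$ or $\lambda'<\tau$;
\item[\rm(ii)] the set $Z$ of cells of level $n$ in $I$ which meet $\bigcup_{\beta\in J'}(P_\beta+z_\beta)$ satisfies
$$
|V(Z,\lambda')-V(\emptyset,\lambda)|\le n^{-2\gamma}.
$$
\end{itemize}
\end{proposition}

\proof Identify the cells of level $n$ in a window with the intervals $[v,v+1)$, $0\le v<\Lambda$. The set $d_\beta P_\beta$ has period one, and has $\tau_\beta/\alpha_\beta$ points modulo one. For $\theta\in\TT$, let $Z_\beta(\theta)$ be the set of cells containing a point $u$ with $\theta+\alpha_\beta u\in d_\beta P_\beta$. It has at most one cell in each pane, and at most $2\tau_\beta\Lambda$ cells in all.

\medskip\noindent{\it Inserting one pattern.} Consider a \emph{state} $(Z,\rho)$, where $Z$ is a set of cells and $\rho\ge\tau$. Put
$$
\psi(v):=\frac\Lambda W\big(V(Z\cup\{v\},\rho)-V(Z,\rho)\big)\in[-1,1],
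$$
and regard $\psi$ as a step function as in Lemma~\ref{lem_sieve}. The set $\Pi_\rho$ is distributed as the union of independent copies of $\Pi_{\rho-\tau_\beta}$ and $\Pi_{\tau_\beta}$. The latter meets a given pane with probability at most $W\tau_\beta$. So replacing $\rho$ by $\rho-\tau_\beta$ changes each $\psi(v)$ by $O(W\tau_\beta)$. Moreover, $\Pi_{\tau_\beta}$ meets a pane in exactly one prescribed cell with probability $\tau_\beta+O(W\tau_\beta^2)$, and in two or more cells with probability $O(W^2\tau_\beta^2)$. Working pane by pane, we get
\begin{align*}
V(Z,\rho)&=V(Z,\rho-\tau_\beta)+\frac W\Lambda\,\tau_\beta\sum_v\psi(v)+O(W^2\tau_\beta^2),\\
V(Z\cup Z_\beta(\theta),\rho-\tau_\beta)&=V(Z,\rho-\tau_\beta)+\frac W\Lambda\sum_{v\in Z_\beta(\theta)}\psi(v)+O(W^2\tau_\beta^2).
\end{align*}
Say that $\theta$ is \emph{regular} for $\beta$ in this state if
\begin{equation}\label{eq_reg}
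\Big|\sum_{v\in Z_\beta(\theta)}\psi(v)-\tau_\beta\sum_v\psi(v)\Big|\le\tau_\beta\Lambda n^{-4\gamma}.
\end{equation}
For regular $\theta$ we conclude that
\begin{equation}\label{eq_step}
|V(Z\cup Z_\beta(\theta),\rho-\tau_\beta)-V(Z,\rho)|\le2\tau_\beta n^{-3\gamma}.
\end{equation}

\medskip\noindent{\it Irregular phases are rare.} The function $\Psi(\theta):=\sum_{j\in\ZZ}\psi((j-\theta)/\alpha_\beta)$ satisfies $\int_0^1\Psi(\theta)e^{2\pi ih\theta}d\theta=\alpha_\beta\widehat\psi(h\alpha_\beta)$. The first sum in \eqref{eq_reg} is a sum of $\tau_\beta/\alpha_\beta$ translates of $\Psi$. By Parseval's identity and the triangle inequality, the left side of \eqref{eq_reg} has mean square at most $\tau_\beta^2\sum_{h\ne0}|\widehat\psi(h\alpha_\beta)|^2$. Chebyshev's inequality and Lemma~\ref{lem_sieve} now give
$$
\sum_{\beta\in J}\mathrm{meas}\{\theta:\theta\mbox{ is not regular for }\beta\}\ll n^{9\gamma}.
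$$
If $N_\beta$ is the number of arcs containing no regular point for $\beta$, then in every state
\begin{equation}\label{eq_lists}
\sum_{\beta\in J}N_\beta\ll Gn^{9\gamma}\ll n^{1+12\gamma}.
\end{equation}

\medskip\noindent{\it The procedure.} Take a $J$-box, with arcs $\omega_\beta$, and start from the state $(\emptyset,\lambda)$. While $\rho\ge\tau$ and fewer than $k/100$ blocks have been used, do the following. Take the first unused $\beta$ for which $\omega_\beta$ contains a regular point. Choose such a point $\theta_\beta$ by a rule depending only on $\beta$, $\omega_\beta$ and the current state. Then pass to the state $(Z\cup Z_\beta(\theta_\beta),\rho-\tau_\beta)$. If there is no such $\beta$, stop and call the box \emph{exceptional}.

We count the exceptional boxes. The state in which the procedure stops is determined by the sequence of pairs $(\beta,\omega_\beta)$ used so far. There are at most $2(kG)^{k/100}\le n^{3k/100}$ such sequences. Given the sequence, each of the $k'\ge k/2$ unused blocks has at most $N_\beta$ possible arcs. By \eqref{eq_lists} and the inequality of arithmetic and geometric means, the product of these $N_\beta$ is at most $(O(n^{1+12\gamma})/k')^{k'}\le n^{17\gamma k}$. So there are at most $n^{k/20}$ exceptional boxes. Let $E$ be the union of the windows meeting them. By Lemma~\ref{lem_box}, $\cp_S(E)\le n^{k/20-k/6}\le n^{-k/10}$.

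Finally, let $I\not\subset E$ be a window with left endpoint $x_I$. Run the procedure on the box containing $x_I$, and let $J'$ be the set of blocks used. Then (i) holds. Since $\theta_\beta$ and $d_\beta x_I$ lie in the same arc, \eqref{eq_alpha} gives $\theta_\beta=d_\beta(x_I-z_\beta)$ with $|z_\beta|<r_n/4$. Thus $Z_\beta(\theta_\beta)$ is the set of cells of $I$ meeting $P_\beta+z_\beta$. Summing \eqref{eq_step} gives a total error of at most $2\lambda n^{-3\gamma}\le n^{-2\gamma}$, which is (ii).
\endproof

\section{The critical rate}\label{sec_crit}

\subsection{Proof of Theorem~\ref{th1}}

We show that one may take $\epsilon_0=1/A$. Fix $B$ and a large $R$. Let $C_3n/\log n$ be an upper bound for the number of blocks, and put $\lambda_{l,s}:=C_1C_3\,c\,e^{-l/C_1}(0.99)^s$. Choose $c\le1$ so small that
\begin{equation}\label{eq_c}
7T\sum_{l\ge1}\sum_{s\ge0}\lambda_{l,s}^{1/12}\le R^{-1/4}.
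\end{equation}
In particular $\lambda_{l,s}\le R^{-3}$. For $0<\lambda\le R^{-3}$, let $i(\lambda)$ be the largest $i\le L$ with $\lambda\le R^{-3\cdot2^i}$. Let $f_\lambda$ be the indicator that a pane is heavy when the starting order is $i(\lambda)$. This function is increasing, and for it Lemma~\ref{lem_heavy} gives $V(\emptyset,\lambda)\le W^{-2}$.

\medskip\noindent{\it Exceptional windows.} Consider all spaced sets $J$ of size $k\ge n^{1-4\gamma}$, all $l\le C_1\log n$ and all integers $|j|\le3$. In each case apply Proposition~\ref{prop_comp} with
\begin{equation}\label{eq_data}
P_\beta=P_{\beta,l}+jr_n/2,\qquad\tau=\tau_l,\qquad\lambda=k\tau_l,\qquad f=f_\lambda.
\end{equation}
Let $E_n$ be the union of the resulting sets $E$. There are at most $\binom nk\le n^{k/100}$ sets $J$ of size $k$, so $\sum_n\cp_S(E_n)$ converges. Fix a large $n_0$ with $\sum_{n\ge n_0}\cp_S(E_n)<1/2$.

The sets $\cR_q$ with $q\le Q_{n_0}$ have finitely many points in $B$. Let $E_0$ be the union of the cells of some very high level whose closures contain one of these points, so that $\cp_S(E_0)<1/2$.

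\medskip\noindent{\it The remaining windows.} Fix $n\ge n_0$ and a window $I\not\subset E_n$. Fix also $l$, $j$ and a residue modulo $T$, and let $J_0$ be the set of blocks whose numbers have this residue. As long as $\#J_s\ge n^{1-4\gamma}$, apply Proposition~\ref{prop_comp} to $J_s$ with the data \eqref{eq_data}, and put $J_{s+1}:=J_s\setminus J'$. We always have $\#J'\ge\#J_s/100$, because $\lambda'<\tau_l$ forces $J'=J_s$. So step $s$ has $\lambda\le\lambda_{l,s}$. It produces a set $Z$ of cells, which we call a \emph{class} and equip with the starting order $i(\lambda)$. The patterns belonging to the last set $J_s$ are called \emph{leftovers}.

As $l$, $j$ and the residue vary, we obtain $O(\log^2n)$ classes in $I$. For each class, the proportion of heavy panes is
$$
\bar f_\lambda(Z)\le V(Z,\lambda')\le V(\emptyset,\lambda)+n^{-2\gamma}\le2W^{-2}.
$$
The proportion of panes which meet a leftover is $\ll Wn^{1-4\gamma}\sum_l\tau_l\ll n^{-3\gamma}\log n$. Altogether, at most a proportion $1/W$ of the panes of $I$ are heavy for some class or meet a leftover.

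If $i<L$, then a class with starting order at most $i$ has $\lambda>R^{-6\cdot2^i}$. By \eqref{eq_c} there are at most $R^{2^i/2}$ such classes in $I$.

\medskip\noindent{\it The construction.} We make three kinds of removal.
\begin{enumerate}
\item Apply Lemma~\ref{lem_cap} to $E_0$ and the $E_n$ with $n\ge n_0$. This removes fewer than $R^{3/4}$ cells at depth $\ell=1$.
\item For $n\ge n_0$ and $i<L$, remove the terminal cells of order $i$ of all classes. These have level $n-\ell$, where $\ell=2^i$. By Lemma~\ref{lem_heavy}, this removes at most $3R^{\ell/2}$ cells at depth $\ell$.
\item For $n\ge n_0$, remove the panes which are heavy for some class or meet a leftover. These have level $n-\ell/(A-1)$, where $\ell=(A-1)2^L$. This removes at most $W^{A-2}=R^{\ell(1-1/(A-1))}$ cells at depth $\ell$.
\end{enumerate}
In each of the last two kinds, the level and the depth determine $n$. Hence for any level and depth $\ell$, the number of cells removed from one ancestor is at most $5R^{\ell(1-1/(A-1))}$. For large $R$ this is at most $R^{\ell(1-1/A)}$, as required.

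It remains to see that the limit set lies in $\bad(\log^*,\vy)$. Let $n\ge n_0$, $q\in\Sigma_n$ and $\xi\in\cR_q$, say $\xi\in P_{\beta,l}$. Consider a cell of level $n$ whose closure is within $r_n$ of $\xi$. Its midpoint is within $r_n/4$ of $\xi+jr_n/2$ for some $|j|\le3$. So the cell meets $P_{\beta,l}+jr_n/2+z$ for every $|z|<r_n/4$. It therefore lies in $E_n$, belongs to a class, or meets a leftover. By Lemma~\ref{lem_heavy}(i) it does not survive.

Thus every $x$ in the limit set satisfies
$$
\|qx-y_q\|\ge qr_n\ge\frac{c}{Rn}\ge\frac{c}{R\log q}\qquad(q\in\Sigma_n,\ n\ge n_0).
$$
Since $Q_{n+1}\le RQ_n$, this covers all $q>Q_{n_0}$. For the finitely many other $q$ we have $\|qx-y_q\|>0$ by the choice of $E_0$. \qed

\subsection{Proof of Theorem~\ref{th3}}

Take $B=[0,1]$ and fix an admissible $R$ depending only on $a$ and $b$. For each large $n$ choose a spaced set $J$ of $k\ge n/(C_4\log n)$ full blocks. By Lemma~\ref{lem_layers}, each $\beta\in J$ has a pattern $P_\beta\subset\bigcup_{q\in\beta}\cR_q$ of weight between $c\log n/(C_2n)$ and $\tau:=n^{-1/2}$. Put
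$$
\lambda:=3\log R,\qquad c:=200\,C_2C_4\lambda,\qquad c_1:=8c\log R.
$$
Let $f$ be the indicator that a pane is heavy for the \emph{complement} of the given set of cells, with starting order $0$. As $e^{-\lambda}=R^{-3}$, Lemma~\ref{lem_heavy} gives $V(\emptyset,\lambda)\le W^{-2}$.

Apply Proposition~\ref{prop_comp}. The set $E$ has Lebesgue measure at most $e^{-n/(10C_4)}$. In every other window, the choice of $c$ and the inequality $\lambda'\ge0$ rule out $\#J'\ge k/100$. Hence $\lambda'<\tau$, and
\begin{equation}\label{eq_holes}
\bar f(Z)\le V(Z,\lambda')+W\tau\le W^{-2}+n^{-2\gamma}+W\tau\le W^{-1}.
\end{equation}

Let $X$ be the set in the theorem and let $N:=\lfloor\log_RQ\rfloor$. Write $\pi_n$ for the proportion of cells of level $n$ which meet $X$. Suppose that $N/2<n\le N$. Then $Q_n\le Q$, and for $x\in X$ and $q\in\Sigma_n$ we have
$$
\mathrm{dist}(x,\cR_q)>\frac{c_1}{Q_n\log Q}\ge2r_n.
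$$
So no cell of $Z$ meets $X$. By Lemma~\ref{lem_heavy}(i), a cell of level $n$ meeting $X$ lies in $E$, in a heavy pane, or in a terminal cell. Its ancestors also meet $X$. Using \eqref{eq_holes}, we obtain
$$
\pi_n\le e^{-n/(10C_4)}+W^{-1}\pi_{n-m}+3\sum_{i<L}R^{-2^i}\pi_{n-2^{i+1}}.
$$

Let $\epsilon:=\min\{1/(2A),1/(20C_4\log R)\}$. We claim that $\pi_n\le R^{-\epsilon(n-N/2)}$ for all $n\le N$. This is trivial for $n\le N/2$. For larger $n$ it follows by induction, because
$$
e^{-n/(20C_4)}+W^{-1/2}+3\sum_{i\ge0}R^{-2^i/2}<1.
$$
Thus $X$ meets at most $Q^{1-\epsilon/2}$ cells of length $r_N\le R/Q$, and we may take $\epsilon_1=\epsilon/3$. \qed

\section{Dilates of Cantor sets}

In this section $B$ and $R\ge10$ are arbitrary and fixed. We write $H$ for Shannon entropy and $\mathrm I(\cdot\,;\cdot)$ for mutual information.

\begin{proposition}\label{prop_dil}
For every $\epsilon\in(0,1)$ there are $\eta,\delta>0$ such that the following holds for all large $Q$. Let $\mu$ be $10$-spread and let $X$ be a Borel set with $\mu(X)\ge Q^{-\delta}$. Then there are $d\in\Sigma$ and $U\in\NN$, with $d\le Q^{1/2}$ and $Q^\eta\le U\le Q^{1/2}$, such that $dX$ meets at least $U^{1-\epsilon}$ of the arcs $[j/U,(j+1)/U)$ of $\TT$.
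\end{proposition}

\subsection{An entropy lemma}

Let $\nu$ be $\mu$ conditioned on $X$. Call a cell $I$ \emph{lopsided} if one of its children has $\nu$-measure greater than $\nu(I)/4$. Let $p_k$ be the total $\nu$-measure of the lopsided cells of level $k$. In a lopsided cell, Pinsker's inequality shows that the distributions induced on the children by $\nu$ and $\mu$ have relative entropy at least $2(1/4-1/10)^2>1/25$. By the chain rule,
\begin{equation}\label{eq_pk}
\sum_kp_k\le25\log(1/\mu(X))\le25\,\delta\log Q.
\end{equation}

We generate a random point $x$ with law $\nu$ from independent uniform variables $\zeta_0,\zeta_1,\ldots\in[0,1)$. Once the cell of level $k$ is chosen, divide $[0,1)$ into consecutive half-open intervals whose lengths are the conditional measures of its children, from left to right. Choose the child whose interval contains $\zeta_k$. Let $\omega_k:=\lfloor2\zeta_k\rfloor$. These are independent fair bits.

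Suppose that $\omega_k=0$, and let $x'$ be the point obtained by replacing $\zeta_k$ with $\zeta_k+1/2$. Then $0\le x'-x\le r_k$. If the cell of level $k$ is not lopsided, then the new child is neither the old one nor adjacent to it, and so $x'-x\ge r_{k+1}$.

The next lemma says that if $dx$ reveals little about the bits, then it has almost full entropy.

\begin{lemma}\label{lem_entropy}
There is $\delta_1=\delta_1(\epsilon,R)>0$ with the following property. Let $d,u\in\NN$, with $dr_0\ge R$ and $u$ large, and let $Y:=\lfloor R^u\{dx\}\rfloor$. Let $\omega$ be a finite family of the bits which includes every $\omega_k$ with $R^{1-u}\le dr_k<R$. If $\mathrm I(Y;\omega)\le\delta_1u$ and $\sum_kp_k\le\delta_1u$, then $H(Y)\ge(1-\epsilon)u\log R$.
\end{lemma}

\proof Regard $Y$ as an element of $\ZZ/R^u\ZZ$, and put $Y_i:=\lfloor R^i\{dx\}\rfloor$ for $0\le i\le u$. Let $P$ be the law of $Y$. Let $P_k^0$ and $P_k^1$ be its laws given $\omega_k=0$ and $\omega_k=1$, and let $e_k:=\|P_k^0-P_k^1\|_1$. Pinsker's inequality and the independence of the bits give
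\begin{equation}\label{eq_ek}
\sum e_k^2\le8\sum\mathrm I(Y;\omega_k)\le8\,\mathrm I(Y;\omega)\le8\delta_1u,
\end{equation}
where the sums run over the bits in $\omega$.

Fix an integer $\ell\ge6/\epsilon$. Let $\ell\le i\le u$, and let $k=k(i)$ be the level with $R^{1-i}\le dr_k<R^{2-i}$. We claim that
\begin{equation}\label{eq_local}
H(Y_i\mid Y_{i-\ell})\ge-\log\big(R^{2-\ell}+2e_k+p_k\big).
\end{equation}

To prove this, condition on $\omega_k=0$ and put $\Delta:=\lfloor R^udx'\rfloor-\lfloor R^udx\rfloor$. Then $Y$ has law $P_k^0$ and $Y+\Delta$ has law $P_k^1$. We have $0\le\Delta\le R^{u-i+2}$. Also $\Delta\ge R^{u-i}$, except on an event of probability at most $p_k$. For $z\in\ZZ/R^u\ZZ$ define
$$
\Phi(z):=\EE\,\#\{0\le j<\Delta:\ Y+j=z\}.
$$
This function satisfies
$$
\Phi(z)-\Phi(z-1)=P_k^0(z)-P_k^1(z),\qquad\sum_z\Phi(z)\le R^{u-i+2}.
$$

The values of $Y_i$ divide $\ZZ/R^u\ZZ$ into short intervals $J$ of length $R^{u-i}$. The values of $Y_{i-\ell}$ divide it into long intervals $I$ of length $R^{u-i+\ell}$. Let $z$ be the last element of $J$. If $Y\in J$ and $\Delta\ge R^{u-i}$, then $z$ is counted in the definition of $\Phi$. So $P_k^0(J)\le\Phi(z)+P^*(J)$, where $P^*$ is a measure of total mass at most $p_k$. Further, on $I$ the function $\Phi$ differs from its mean by at most $|P_k^0-P_k^1|(I)$. Hence
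$$
\max_{J\subset I}P(J)\le R^{-(u-i+\ell)}\sum_{z\in I}\Phi(z)+2|P_k^0-P_k^1|(I)+P^*(I).
$$
The sum of the right side over $I$ is at most $R^{2-\ell}+2e_k+p_k$. On the other hand, by Jensen's inequality,
$$
H(Y_i\mid Y_{i-\ell})\ge\sum_IP(I)\log\frac{P(I)}{\max_{J\subset I}P(J)}\ge-\log\sum_I\max_{J\subset I}P(J).
$$
This proves \eqref{eq_local}.

If $e_k,p_k\le R^{-\ell}$, then the right side of \eqref{eq_local} is at least $(\ell-3)\log R$. By \eqref{eq_ek} and the hypothesis on $p_k$, this condition fails for at most $9R^{2\ell}\delta_1u$ values of $i$. Take $\delta_1:=\epsilon/(36\ell R^{2\ell})$ and sum over the multiples $i$ of $\ell$. For large $u$ we get
$$
H(Y)\ge\Big(\frac u\ell-1-\frac{\epsilon u}{4\ell}\Big)(\ell-3)\log R\ge(1-\epsilon)u\log R,
$$
as required.
\endproof

\subsection{Proof of Proposition~\ref{prop_dil}}

Fix an integer $K\ge2\log R/\delta_1$ and put $M:=K^K$. Implied constants may now depend on $a,b,R,M$.

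Let $a_1$ and $b_1$ be the largest powers of $a$ and $b$ not exceeding $Q^{1/(2M)}$. Write $a_1=ha_2$ and $b_1=hb_2$, where $h:=\gcd(a_1,b_1)$. Then $a_2\asymp b_2$. By \eqref{eq_val}, $v_p(b_1)-v_p(a_1)=\sigma\log_bb_1+O(1)$. So there is $\eta>0$ such that $a_2\ge RQ^\eta$ for large $Q$. Put $\delta:=\delta_1\eta/(25\log R)$.

To an interval of integers $\cI=[i,i+w)\subset[0,M)$ we attach
$$
d_\cI:=h^{M-1}a_2^{M-i-w}b_2^i,\qquad u_\cI:=\lfloor w\log_Ra_2\rfloor,\qquad Y_\cI:=\lfloor R^{u_\cI}\{d_\cI x\}\rfloor,
$$
and the normalised entropy $s(\cI):=H(Y_\cI)/(u_\cI\log R)$. Suppose that $\cI$ has length $Kw$, and divide it into consecutive intervals $\cI_1,\dots,\cI_K$ of length $w$. We claim that
\begin{equation}\label{eq_inc}
\max_ts(\cI_t)\ge\min\{1-\epsilon,\ s(\cI)+1/K\}.
\end{equation}

Write $a_3:=a_2^w$, $b_3:=b_2^w$ and $u:=\lfloor\log_Ra_3\rfloor$. Then $d_{\cI_t}=a_3^{K-t}b_3^{t-1}d_\cI$ and $u_\cI\ge Ku$. We first show that $Y_{\cI_1},\dots,Y_{\cI_K}$ determine $Y_\cI$ up to $O(1)$ possibilities. Suppose that a real number $z$ satisfies
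$$
\big|a_3^{K-t}b_3^{t-1}z-n_t\big|<\frac1{a_3+b_3}\qquad(1\le t\le K)
$$
with integers $n_t$. Then $|b_3n_t-a_3n_{t+1}|<1$, so $b_3n_t=a_3n_{t+1}$. As $a_3$ and $b_3$ are coprime, $a_3^{K-1}$ divides $n_1$. Therefore $\|z\|\le a_3^{-K}\le R^{-u_\cI}$. Now $Y_{\cI_t}$ confines $d_{\cI_t}x$ to an arc of length $R^{-u}$, which can be cut into $O(1)$ pieces shorter than $1/(a_3+b_3)$. If two points $x_1,x_2$ give the same pieces for all $t$, then the above applies to $z=d_\cI(x_1-x_2)$. This proves the assertion.

The numbers $d_{\cI_t}$ are comparable to one another. So one family $\omega$ of $u+O(1)$ bits serves in Lemma~\ref{lem_entropy} for all $t$. For large $Q$,
$$
\sum_{t=1}^KH(Y_{\cI_t}\mid\omega)\ge H(Y_\cI)-H(\omega)-O(1)\ge\big(Ks(\cI)\log R-1\big)u.
$$
Choose $t$ with $H(Y_{\cI_t}\mid\omega)\ge(s(\cI)\log R-1/K)u$. We have $d_{\cI_t}r_0\ge R$ for large $Q$, and $\sum p_k\le\delta_1u$ by \eqref{eq_pk}. By Lemma~\ref{lem_entropy}, either $s(\cI_t)\ge1-\epsilon$ or $\mathrm I(Y_{\cI_t};\omega)>\delta_1u$. In the second case
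$$
H(Y_{\cI_t})\ge\big(s(\cI)\log R-1/K+\delta_1\big)u\ge\big(s(\cI)+1/K\big)u\log R.
$$
This proves \eqref{eq_inc}.

Starting from $[0,M)$ and applying \eqref{eq_inc} $K$ times, we reach an interval $\cI=[i,i+1)$ with $s(\cI)\ge1-\epsilon$. For this interval $d:=d_\cI=a_1^{M-1-i}b_1^i$ lies in $\Sigma$ and is at most $Q^{1/2}$, while $U:=R^{u_\cI}$ lies between $Q^\eta$ and $Q^{1/2}$. The variable $Y_\cI$ has entropy at least $(1-\epsilon)\log U$, so it takes at least $U^{1-\epsilon}$ values on $X$. \qed

\subsection{Proof of Theorem~\ref{th2}}

Take $\eta$ and $\delta$ from Proposition~\ref{prop_dil} with $\epsilon=\epsilon_1/2$, and let $C:=c_1/\eta$. We claim that for all large $Q$, all $\vy$ and every $10$-spread measure $\mu$,
\begin{equation}\label{eq_main}
\mu\{x:m_Q(x)>C/\log Q\}<Q^{-\delta}.
\end{equation}
Suppose not. Call this set $X$, and take $d$ and $U$ from the proposition. If $x\in X$ and $q\in\Sigma$ with $q\le U$, then $dq\le Q$ and
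$$
\|q(dx)-y_{dq}\|>C/\log Q\ge c_1/\log U.
$$
By Theorem~\ref{th3}, applied to the targets $(y_{dq})_{q\in\Sigma}$, the set $dX$ meets at most $2U^{1-\epsilon_1}$ of the arcs $[j/U,(j+1)/U)$. For large $Q$ this contradicts the proposition.

Now let $Q=2^n$. Let $E_n(\vy)$ be the union of the cells of level $n$ whose closures contain a point with $m_Q(x)>2C/\log Q$. Since $Qr_n<C/\log Q$ for large $n$, the set $E_n(\vy)$ lies inside the set in \eqref{eq_main}. Hence $\cp_{10}(E_n(\vy))\le2^{-\delta n}$, and Lemma~\ref{lem_cap} applies to these sets for $n$ beyond some $n_0$. It gives a construction which removes at most nine children from each survivor. Every point of the limit set has $m_{2^n}(x)\le2C/\log2^n$ for all $n\ge n_0$. As $m_Q(x)$ is non-increasing in $Q$, the limit set lies in $\dir(\vy)$. For any $\epsilon<1$ we have $9\le R^{1-\epsilon}$ once $R$ is large, so $\dir(\vy)$ is $1$-Cantor-winning.

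For $\den$, replace $E_n(\vy)$ by its union over the $n$ constant target sequences $y_q=j/n$, $0\le j<n$. The capacities are at most $n2^{-\delta n}$, which is still summable. Every point of the resulting limit set has $\Gamma_{2^n}(x)=O(1/n)$. \qed

\section{Applications}

\subsection{The dichotomy}

\proof[Proof of Corollary~\ref{cor1}] In case (i), $\bad(g,\vy)$ contains $\bad(\log^*,\vy)$, and Theorem~\ref{th1} applies.

In case (ii), choose $Q_j\to\infty$ with $g(Q_j)/\log Q_j\to0$. For $x\in\bad(g,\vy)$, monotonicity shows that $g(Q)m_Q(x)$ is bounded away from zero. Hence
\begin{equation}\label{eq_infty}
m_{Q_j}(x)\log Q_j\to\infty.
\end{equation}
So the complement of $\bad(g,\vy)$ contains $\dir(\vy)$ and is $1$-Cantor-winning. By \cite{BHNS} it is absolute winning. An absolute winning set meets every uniformly perfect set, because Bob may play McMullen's game with shrinking balls centred in that set.
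\endproof

Theorem~\ref{th3} and \eqref{eq_infty} also give $\dim\bad(g,\vy)\le1-\epsilon_1$ in case (ii).

\medskip\noindent{\bf Remark.} The corollary contains a zero--one law. For large $R$, a Cantor-winning set contains a Cantor set in which each survivor keeps $\lfloor R/2\rfloor$ children \cite[\S\S3--4]{BH}, and such a set is Ahlfors regular. On the other hand, compact Ahlfors regular sets of positive dimension are uniformly perfect. So the supremum of the dimensions of the compact Ahlfors regular subsets of $\bad(g,\vy)$ is one in case (i), while in case (ii) no such subset has positive dimension.

\subsection{Orbits with an exact rate of density}

Combining Theorems~\ref{th1} and~\ref{th2} with (W2) gives the following.

\begin{corollary}
The set of real numbers $x$ for which
$$
\min_{q\in\Sigma,\ q\le Q}\|qx\|\ \asymp\ \Gamma_Q(x)\ \asymp\ \frac1{\log Q}\qquad(Q\ge2),
$$
with constants depending on $x$, is $\epsilon_0$-Cantor-winning.
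\end{corollary}

\proof Since $\min_{q\in\Sigma,\,q\le Q}\|qx\|\le\Gamma_Q(x)$, this set contains $\bad(\log^*,\mathbf0)\cap\den$.
\endproof

In particular, let $\phi_1,\phi_2,\dots$ be any bi-Lipschitz homeomorphisms of $\RR$. By (W1)--(W3), the numbers $x$ for which every $\phi_j(x)$ has this exact rate form a set of full Hausdorff dimension in every interval.

\begin{thebibliography}{99}

\bibitem{BH} D. Badziahin, S. Harrap, Cantor-winning sets and their applications. {\it Adv. Math.}, V. 318, pp. 627--677, 2017.

\bibitem{BHNS} D. Badziahin, S. Harrap, E. Nesharim, D. Simmons, Schmidt games and Cantor winning sets. {\it Ergodic Theory Dynam. Systems}, V. 45(1), pp. 71--110, 2025.

\bibitem{BW} A. Baker, G. W\"ustholz, Logarithmic forms and group varieties. {\it J. Reine Angew. Math.}, V. 442, pp. 19--62, 1993.

\bibitem{BMS} J. Balogh, R. Morris, W. Samotij, Independent sets in hypergraphs. {\it J. Amer. Math. Soc.}, V. 28, pp. 669--709, 2015.

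\bibitem{BLMV} J. Bourgain, E. Lindenstrauss, P. Michel, A. Venkatesh, Some effective results for $\times a$ $\times b$. {\it Ergodic Theory Dynam. Systems}, V. 29(6), pp. 1705--1722, 2009.

\bibitem{F} H. Furstenberg, Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation. {\it Math. Systems Theory}, V. 1, pp. 1--49, 1967.

\bibitem{Ga} P. X. Gallagher, The large sieve. {\it Mathematika}, V. 14, pp. 14--20, 1967.

\bibitem{GM} D. Gayfulin, N. Moshchevitin, On Furstenberg's Diophantine result. arXiv:2301.08212, 2023.

\bibitem{Ho} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy. {\it Annals of Math.}, V. 180, pp. 773--822, 2014.

\bibitem{McM} C. McMullen, Winning sets, quasiconformal maps and Diophantine approximation. {\it Geom. Funct. Anal.}, V. 20(3), pp. 726--740, 2010.

\bibitem{M1} N. Moshchevitin, Density modulo 1 of sublacunary sequences: application of Peres--Schlag's arguments. arXiv:0709.3419, 2007.

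\bibitem{M2} N. Moshchevitin, On some open problems in Diophantine approximation. arXiv:1202.4539, 2012.

\bibitem{PS} Y. Peres, W. Schlag, Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation. {\it Bull. Lond. Math. Soc.}, V. 42, pp. 295--300, 2010.

\bibitem{ST} D. Saxton, A. Thomason, Hypergraph containers. {\it Invent. Math.}, V. 201, pp. 925--992, 2015.

\bibitem{Sh} G. C. Shephard, Combinatorial properties of associated zonotopes. {\it Canad. J. Math.}, V. 26, pp. 302--321, 1974.

\end{thebibliography}
\end{document}
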